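\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Definite groups of type $\mathrm{E}_8$ over $\Z$ without automorphisms}
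\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compact Lie group $\mathrm{E}_8$ is the group of real points of finitely many semisimple group schemes over $\Z$. Gross's mass formula shows that there are at least $13935$ of them, and they have not been classified.

We prove that at least $11694$ of these group schemes have no automorphism other than the identity, and that there are at least $16334$ in all. Both statements come from an exact computation of the mass of every conjugacy class of prime order. The main step is to evaluate the $p$-adic orbital integrals of the elements of order $p$, including at the bad primes $2$, $3$ and $5$. As a consequence, every irreducible representation of the compact group $\mathrm{E}_8$ is the archimedean component of a level one automorphic representation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

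\section{Introduction}

\subsection{Integral models of compact groups}
Call a semisimple group scheme over $\Z$ \emph{definite} if its group of real points is compact. These objects generalize the positive definite even unimodular lattices. In \cite{Gro96}, Gross shows that the exceptional types admitting definite groups are $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_8$. He finds one group of type $\mathrm{G}_2$ and two of type $\mathrm{F}_4$, all with many automorphisms; see also \cite{Con15}.

Let $X$ be the set of isomorphism classes of definite groups of type $\mathrm{E}_8$. For $x\in X$, let $\Gamma_x$ be the finite group of $\Z$-points of $x$, which is also its automorphism group. Gross's mass formula reads
\begin{equation}\label{mass}
\sum_{x\in X}\frac1{|\Gamma_x|}=\frac1{2^8}\prod_{d\in\{2,8,12,14,18,20,24,30\}}\zeta(1-d)=13934.488\ldots
\end{equation}
Thus $|X|\geq 13935$. The formula does not tell us what a typical $\Gamma_x$ looks like, and it leaves open the following question.

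\begin{prob}\label{q1}
Is there a definite group of type $\mathrm{E}_8$ over $\Z$ with trivial automorphism group?
\end{prob}

For unimodular lattices, the analogous question asks for a lattice with isometry group $\{\pm1\}$. Bannai \cite{Ban90} answers it in large dimension by bounding the mass of the lattices with an extra automorphism of prime order, and Bacher \cite{Bac94} gives an even example in dimension $32$. To our knowledge, neither an example nor an existence proof was available for $\mathrm{E}_8$.

\begin{introthm}[Theorem \ref{main} and Proposition \ref{p31}]\label{A}
\leavevmode
\begin{enumerate}
\item There are at least $11694$ elements $x\in X$ with $\Gamma_x=1$.
\item We have $|X|\geq16334$.
\item Exactly one $x\in X$ has an automorphism of order $31$.
\end{enumerate}
\end{introthm}

\begin{rmk}
By \eqref{mass}, the number of $x$ with $\Gamma_x=1$ is at most $13934$, and these $x$ account for more than $83\%$ of the mass. Our proof does not exhibit one of them, and we do not determine $|X|$.
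\end{rmk}

\subsection{Masses of conjugacy classes}
Let $c$ be a conjugacy class of finite order in the compact group $\mathrm{E}_8$. Its \emph{mass} is
\[
m(c):=\sum_{x\in X}\frac{|\Gamma_x\cap c|}{|\Gamma_x|}.
\]
So $m(1)$ is the number \eqref{mass}. As in Bannai's work, Question \ref{q1} leads to the following one.

\begin{prob}\label{q2}
What is $m(c)$ when $c$ has prime order?
\end{prob}

For definite groups of small class number, one obtains the masses by listing the conjugacy classes of each $\Gamma_x$, as in \cite{CR15}. For split classical groups of small rank, they are computed by Ta\"ibi \cite{Tai17}, by counting lattices, and by Chenevier and Ta\"ibi \cite{CT20}, from Arthur's classification. Gross and Pollack \cite{GP05} treat some groups of low rank by the stable trace formula. For $\mathrm{E}_8$ we have neither a list of the $\Gamma_x$ nor a classification of automorphic representations, and we compute the local terms directly.

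\begin{introthm}[Theorem \ref{masses}]\label{B}
Exactly $15$ conjugacy classes of prime order have non-zero mass. Their orders are $2,3,5,7,11,13,19$ and $31$, and their masses are given exactly in Table \ref{Tmass}.
\end{introthm}

\begin{ex}
The two classes of involutions, with centralizers of types $\mathrm{E}_7\mathrm{A}_1$ and $\mathrm{D}_8$, have masses about $1313$ and $777$. These are of the same order of magnitude as $m(1)$, so a rough estimate would not settle Question \ref{q1}.
\end{ex}

\subsection{Orbital integrals of elements of order $p$}
If $c$ has order $p$, the work of Kottwitz expresses $m(c)$ through Dirichlet $L$-values and one orbital integral over $\Q_p$. We evaluate this integral in three steps.
\begin{itemize}
\item By extracting $p$th roots, we reduce it to a count modulo $p$ when $p$ is odd, and modulo $4$ when $p=2$ (Proposition \ref{count}).
\item For odd $p$, we classify the unipotent elements of $\mathrm{E}_8(\F_p)$ that lift to elements of order $p$ (Proposition \ref{lifts}).
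\item For $p=2$, we match involutions modulo $4$ with solutions of $Z^{[2]}=Z$ in smaller Lie algebras (Proposition \ref{toral}).
\end{itemize}

\subsection{Level one automorphic forms}
Let $V$ be an irreducible representation of the compact group $\mathrm{E}_8$. The space of level one automorphic forms of weight $V$ is $\bigoplus_{x\in X}V^{\Gamma_x}$ (see \cite{Gro99}). Hence Theorem \ref{A} gives at once:

\begin{introthm}
For every $V$, the anisotropic $\Q$-group of type $\mathrm{E}_8$ has at least $11694\cdot\dim V$ level one automorphic representations with archimedean component $V$, counted with multiplicity.
\end{introthm}

The paper is organized as follows. In \S\ref{global} we reduce Question \ref{q2} to a local problem, and in \S\ref{local} we turn that problem into a finite count. We carry out the count for odd $p$ in \S\ref{odd} and for $p=2$ in \S\ref{two}. Theorems \ref{A} and \ref{B} are proved in \S\ref{end}. Appendix \ref{tables} contains the tables.

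\section{The compact group $\mathrm{E}_8$ and its masses}\label{global}
In this section we fix notation and isolate the local integral to be computed.

\subsection{Models and measures}
By the Hasse principle \cite{Che89}, all $x\in X$ have the same generic fiber $G$. Fix one model, still written $G$. It is split over $\Z_\ell$ for every prime $\ell$, and we set $K_\ell=G(\Z_\ell)$. Since $G$ is its own automorphism group, we have
\[
X=G(\Q)\backslash G(\A_f)/\textstyle\prod_\ell K_\ell .
\]

Let $B$ be $-\frac1{60}$ times the Killing form. It is even and unimodular on the Lie algebra of any group of type $\mathrm{E}_8$ over $\Z$ (see \cite{GN04}), and it is positive definite on $\Lie G(\R)$. We write $\Lambda$ for the root lattice of $\mathrm{E}_8$, with $(\alpha,\alpha)=2$ for roots. We identify it with both the character and the cocharacter lattice of a split maximal torus.

The centralizer $H_\gamma$ of a semisimple element $\gamma\in G(\Q_v)$ is connected, and $B$ is non-degenerate on its Lie algebra $\h$. We give $H_\gamma(\Q_v)$ the Haar measure
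\[
\mu_v=|\det B(y_i,y_j)|_v^{1/2}\,|dy_1\wedge\dots\wedge dy_h|_v,\qquad h=\dim H_\gamma,
\]
where $(y_i)$ is any basis of $\h$. These measures are compatible with the inner twists between centralizers of stably conjugate elements. For $\gamma\in G(\Q)$, their product is the Tamagawa measure.

For a connected reductive group $R$ over $\F_p$, we put $v(R)=|R(\F_p)|/p^{\dim R}$.

\subsection{Reduction to one orbital integral}
Let $c$ be a conjugacy class of prime order $p$ that is defined over $\Q$; the other classes have mass zero. We identify $c$ with the corresponding conjugacy class over $\overline\Q$. Let $H$ be the centralizer of an element of $c$, with root system $\Phi_H\subset\Lambda$. The Galois action on its based root datum depends only on $c$, and it factors through $\Delta=\mathrm{Gal}(\Q(\zeta_p)/\Q)$. The $\Delta$-module
\[
Y_c:=\Lambda/\Z\Phi_H
\]
is both the fundamental group of $H$ and the character group of its center. Its group of coinvariants is finite, because $c$ meets the compact group $G(\R)$. We denote its order by $t(c)$.

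Choose basic invariants of the Weyl group of $H$ on $\Lambda\otimes\mathbb{C}$ that are eigenvectors for $\Delta$. Let $d_1,\dots,d_8$ be their degrees and $\chi_1,\dots,\chi_8$ their eigencharacters, viewed as primitive Dirichlet characters. We have $\chi_i(-1)=(-1)^{d_i}$. Put
\[
\mathcal{L}(c)=\frac1{2^8}\prod_{i=1}^8|L(1-d_i,\chi_i)|,\qquad
\nu(c)=\prod_{\chi_i=1}(1-p^{-d_i})\prod_{\chi_i\neq1}p^{1/2-d_i}.
\]
Finally, for a set $\mathcal S\subset K_p$ of elements of order $p$ that is stable under conjugation, put
\[
O(\mathcal S)=\sum_{\gamma\in\mathcal S/K_p}\frac1{\mu_p(\mathrm C_{K_p}(\gamma))}.
\]

\begin{prop}\label{globalprop}
The set $c\cap G(\Q_p)$ consists of $t(c)$ conjugacy classes of $G(\Q_p)$. Exactly one of them contains an element of $G(\Q)$ that is conjugate into $K_\ell$ for all $\ell\neq p$. Call it the \emph{admissible class} $c^{\mathrm{adm}}$. Then
\[
m(c)=\mathcal L(c)\,I(c),\qquad\text{where } I(c):=t(c)\,\nu(c)\,O(c^{\mathrm{adm}}\cap K_p).
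\]
\end{prop}

\begin{proof}
Grouping the pairs $(x,\gamma)$ with $\gamma\in\Gamma_x\cap c$ by the $G(\Q)$-class of $\gamma$ gives
\begin{equation}\label{tf}
m(c)=\sum_{\gamma\in(c\cap G(\Q))/G(\Q)}\mathrm{vol}\big(H_\gamma(\Q)\backslash H_\gamma(\A_f)\big)\prod_\ell O_\gamma(1_{K_\ell}).
\end{equation}
Here $K_\ell$ has volume $1$. The orbital integral $O_\gamma(1_{K_\ell})$ is the sum of $\mu_\ell(\mathrm C_{K_\ell}(\gamma'))^{-1}$ over the $K_\ell$-classes of elements $\gamma'\in K_\ell$ that are $G(\Q_\ell)$-conjugate to $\gamma$.

Let $\ell\ne p$. The set $c\cap K_\ell$ is non-empty by Lang's theorem and Hensel's lemma. By \cite[Proposition 7.1]{Kot86} it is a single $K_\ell$-class, with centralizer reductive over $\Z_\ell$. The Lie algebra of this centralizer is an orthogonal summand of $\Lie G_{\Z_\ell}$, hence unimodular. So the volume of the centralizer is $\prod_i(1-\chi_i(\ell)\ell^{-d_i})$. At infinity, $c\cap G(\R)$ is a single class, and Macdonald's formula \cite{Mac80} gives
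\[
\mu_\infty(H_\gamma(\R))=\prod_i\frac{(2\pi)^{d_i}}{(d_i-1)!}.
\]

We now recall the results of Kottwitz that we need. They apply to $\mathrm{E}_8$ by \cite{Che89}.
\begin{itemize}
\item The classes in $c\cap G(\Q_p)$ form a torsor under the torsion subgroup of the coinvariants of $Y_c$ for the decomposition group at $p$ \cite[Theorem 1.2]{Kot86}.
\item An adelic class in $c$ meets $G(\Q)$ if and only if an obstruction in $(Y_c)_\Delta$ vanishes. Changing one local component changes the obstruction by the image of the corresponding local invariant \cite[\S6]{Kot86}.
\item An adelic class that meets $G(\Q)$ contains $|\ker^1(\Q,H)|$ rational classes. Their centralizers have Tamagawa number $t(c)/|\ker^1(\Q,H)|$ \cite{Kot86,Kot88}.
\end{itemize}
The decomposition group at $p$ surjects onto $\Delta$, so the first two assertions of the proposition follow. Formula \eqref{tf} becomes
\[
m(c)=t(c)\,O(c^{\mathrm{adm}}\cap K_p)\prod_i\frac{(d_i-1)!}{(2\pi)^{d_i}}L^{(p)}(d_i,\chi_i),
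\]
where $L^{(p)}$ omits the Euler factor at $p$. By the functional equation, the last product is $\mathcal L(c)\nu(c)$.
\end{proof}

\section{Elements of order $p$ in $G(\Z_p)$}\label{local}
In this section we express $O(\mathcal S)$ as a finite count. From now on we write $K=K_p$, $\mu=\mu_p$, $\g=\Lie G_{\Z_p}$ and $\gb=\g/p\g$. Let $K(n)$ be the kernel of reduction modulo $p^n$. Set $e=1$ if $p$ is odd and $e=2$ if $p=2$.

\subsection{Types and $p$th roots}
Let $\gamma\in K$ have order $p$ and reduction $u\in G(\F_p)$. By the theorem of Diederichsen and Reiner \cite{Rei57}, there is an isomorphism of $\Z_p[\gamma]$-modules
\[
\g\simeq\Z_p[\Z/p\Z]^{f}\oplus\Z_p^{a}\oplus\Z_p[\zeta_p]^{b}.
\]
We call $(f,a,b)$ the \emph{type} of $\gamma$. We have
\begin{equation}\label{type}
f+a=h,\qquad (p-1)(f+b)=248-h.
\end{equation}
For odd $p$, the numbers $f,a,b$ count the Jordan blocks of $u$ on $\gb$ of sizes $p,1,p-1$. For $p=2$, they count the elementary divisors $1,0,2$ of $\gamma-1$. In both cases the type depends only on the coset $\gamma K(e)$.

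Put $N=1+\gamma+\dots+\gamma^{p-1}$, acting on $\g$. Its reduction $\overline N=(u-1)^{p-1}$ has rank $f$. As $\g$ is unimodular, the dual of the fixed lattice $\g^\gamma$ is the orthogonal projection $\frac1pN\g$. Hence $\g^\gamma$ has index $p^f$ in its dual.

For $n\geq e$, the exponential is a $K$-equivariant bijection $p^n\g\to K(n)$ \cite[III.7.6]{Bou}. In particular, $k\mapsto k^p$ is a bijection $K(e)\to K(e+1)$. This yields a variant of the topological Jordan decomposition.

\begin{lemma}\label{root}
\leavevmode
\begin{enumerate}
\item Every $y\in K$ with $y^p\in K(e+1)$ can be written uniquely as $y=k\gamma=\gamma k$, with $k\in K(e)$ and $\gamma^p=1$.
\item If a coset of $K(e)$ in $K$ contains a solution of $\gamma^p=1$ after a finite unramified extension of $\Z_p$, then it contains one over $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $k$ has to be the $p$th root of $y^p$ in $K(e)$. This root commutes with $y$ because it is unique.

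(2) Take $y\in K$ in the coset. Then $y^p\in K(e)$; let $Z$ be its class in $K(e)/K(e+1)=\gb$. The class of $(\exp(p^eY)y)^p$ is $Z+\overline NY$. The linear equation $Z+\overline NY=0$ has a solution over an extension of $\F_p$, hence over $\F_p$. Now apply (1).
\end{proof}

\subsection{The counting formula}

\begin{prop}\label{count}
Let $U\subset K$ be a union of $n$ non-trivial cosets of $K(e)$, stable under conjugation. Suppose that each of them contains an element of order $p$ and type $(f,a,b)$. Let $\mathcal S$ be the set of elements of order $p$ in $U$. Then
\[
O(\mathcal S)=\frac{n\cdot p^{\,b+f/2+eh-248(e-1)}}{|G(\F_p)|}.
\]
\end{prop}

\begin{proof}
Give $K$ volume $1$. We compute the volume of $U'=\{y\in U\mid y^p\in K(e+1)\}$ in two ways.

For $\gamma\in\mathcal S$, the element $\exp(p^eY)\gamma$ lies in $U'$ if and only if $\overline NY=0$. Therefore
\[
\mathrm{vol}(U')=n\,p^{-f}\,p^{-248(e-1)}/|G(\F_p)|.
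\]

By Lemma \ref{root}(1), $U'$ is also the disjoint union, over $\gamma\in\mathcal S/K$, of the images of the injective maps
\[
K\times^{\mathrm C_K(\gamma)}\mathrm C_{K(e)}(\gamma)\to K,\qquad(g,k)\mapsto gk\gamma g^{-1}.
\]
The Jacobian of this map is $|\det(1-k\gamma\mid\g_{\Q_p}/\h)|_p$. The eigenvalues of $k$ are congruent to $1$ modulo $p^e$, while $1-\zeta_p$ has valuation $\frac1{p-1}<e$. So the Jacobian is the constant $p^{-(f+b)}$, by \eqref{type}. The group $\mathrm C_{K(e)}(\gamma)=\exp(p^e\g^\gamma)$ has measure $p^{-eh-f/2}$, since $\g^\gamma$ has index $p^f$ in its dual. Therefore
\[
\mathrm{vol}(U')=p^{-(f+b)}\,p^{-eh-f/2}\,O(\mathcal S).\qedhere
\]
\end{proof}

\section{Classes of odd prime order}\label{odd}
In this section $p$ is odd, and we compute $I(c)$ for all classes $c$ of order $p$.

\subsection{Reduction modulo $p$}
For a Levi subgroup $L$, let $2\rho_L\in\Lambda$ be the sum of its positive coroots.

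\begin{prop}\label{lifts}
An element $u\ne1$ of $G(\F_p)$ is the reduction of an element of order $p$ in $K$ if and only if, over $\overline{\F}_p$, it is regular unipotent in a Levi subgroup $L$ whose simple factors all have Coxeter number $p-1$ or $p$. In this case, all its lifts of order $p$ are conjugate over $\overline{\Q}_p$ to $(2\rho_L)(\zeta_p)$.
\end{prop}

\begin{proof}
Suppose that $u$ lifts. Then $u$ has order $p$, and its Jordan blocks on $\gb$ have sizes $1$, $p-1$ or $p$. Choose a Levi subgroup $L$ over $\overline\F_p$ in which $u$ is distinguished, and let $L_0$ be a simple factor of $L$. If $p$ does not divide the order of the center of $L_0$, then $\Lie L_0$ is an orthogonal summand of $\gb$, so its blocks obey the same restriction. We write $J_r$ for a block of size $r$.

\emph{Type $\mathrm A_{r-1}$.} Here $u$ is regular and $r\le p$. If $2\leq r\leq p-2$, then $J_r\otimes J_r$ has a summand $J_3$, which is excluded. So $r\in\{p-1,p\}$.

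\emph{Type $\mathrm D_n$.} On the standard representation, the blocks of $u$ have distinct odd sizes $r\le p$. If $3\le r\le p-2$, then $\wedge^2J_r$ has a summand $J_3$. So the sizes are $p$ and $1$. Thus $u$ is regular and $2n-2=p-1$.

\emph{Type $\mathrm E_n$.} There is no distinguished element of order $p$ when $p$ is bad for $L_0$ \cite{Law95}, so $p$ is good. By \cite[Theorem 1.1]{Sei00}, $u$ lies in a subgroup of type $\mathrm A_1$ for which $\Lie L_0$ is a tilting module with weights at most $2p-2$. As $u$ is distinguished, the weights are even and there is no trivial summand. So the blocks of size less than $p$ have odd size at least $3$. They are excluded, and the centralizer of $u$ in $L_0$ has dimension $\dim L_0/p$. Now $78=6\cdot13$, $133=7\cdot19$ and $248=8\cdot31$. The distinguished elements of $\mathrm E_7$ have centralizers of dimensions $7,9,11,13,17,21$, which rules out $p=7$. In the three remaining cases, $u$ is regular and the Coxeter number is $p-1$.

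Conversely, let $L$ be a standard Levi subgroup as in the statement. In a factor $\SL_p$ or $\SL_{p-1}$, take the companion matrix of $T^p-1$ or of $(T^p-1)/(T-1)$. In any other factor $L_0$, we have $\dim L_0=p\cdot\operatorname{rank}L_0$. A regular unipotent element then has order $p$ and has $\operatorname{rank}L_0$ blocks on $\Lie L_0$, all of size $p$. So the fixed vector $Z$ in the proof of Lemma \ref{root}(2) lies in the image of $\overline N$, and we obtain a lift of order $p$ in $L_0(\Z_p)$. This lift is regular by \eqref{type} applied to $L_0$. In every factor, the Kac coordinates (or the eigenvalues, in type A) show that our lift is conjugate to $(2\rho_{L_0})(\zeta_p)$.

By Lemma \ref{root}(2), every $\F_p$-point of the geometric class of this regular unipotent element of $L$ lifts as well. Finally, let $\gamma$ be any such lift. On any representation of $G$ over $\Z_p$, the trace of $\gamma$ is the number of blocks $J_1$ minus the number of blocks $J_{p-1}$ of its reduction. So all the lifts are conjugate over $\overline\Q_p$, and their class is defined over $\Q$.
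\end{proof}

The group $K(1)$ is torsion-free, so Proposition \ref{lifts} accounts for all elements of order $p$. The possible $L$ are read off from the Dynkin diagram and are listed in Table \ref{Todd}. Replacing a factor $\mathrm A_{p-1}$ by $\mathrm A_{p-2}$ does not change the class $c$ of $(2\rho_L)(\zeta_p)$, and we get $13$ classes. The root system $\Phi_H$ consists of the roots $\alpha$ with $(\alpha,2\rho_L)\equiv0\bmod p$. Its type is given in Table \ref{Tclass}.

\subsection{The Galois action}

\begin{lemma}\label{galois}
The numbers $t(c)$ and the pairs $(d_i,\chi_i)$ are as in Table \ref{Tclass}.
\end{lemma}

\begin{proof}
Evaluation at the central element $\gamma\in H$ is a $\Delta$-equivariant surjection from $Y_c$ onto the group of $p$th roots of unity. For 3C, 3D and 5B it is an isomorphism. Then $t(c)=1$, and $\Delta$ acts faithfully on the Dynkin diagram of $H$.

In the other cases $Y_c$ is free of rank $\varphi(p-1)$. A generator $\sigma$ of $\Delta$ has an eigenvalue of order $p-1$ modulo $p$, so its characteristic polynomial on $Y_c$ is the cyclotomic polynomial $\phi_{p-1}$. This gives the characters in degree $1$. It also gives $t(c)=\phi_{p-1}(1)$, which is $2$ for $p=3,5$ and $1$ for the larger primes.

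In these cases the discriminant group of $\Z\Phi_H$ is a quotient of $Y_c$, because $\Lambda$ is unimodular. Diagram automorphisms act faithfully on the discriminant group, and $Y_c$ is an invertible $\Z[\sigma]/(\phi_{p-1}(\sigma))$-module. It follows that $\sigma$ acts with order $3$ on a factor $\mathrm D_4$, with order $4$ on $\mathrm A_2\mathrm A_2$, and with order $2$ on every other factor that occurs. Together with $\chi_i(-1)=(-1)^{d_i}$, this determines all the $\chi_i$.
\end{proof}

\subsection{The local integrals}
Let $u$ be as in Proposition \ref{lifts}. Let $d$ be the dimension of its centralizer, $R_u$ the reductive quotient of the identity component, and $A_u$ the component group. We take these data from \cite[Table 22.1.1]{LiS12} and reproduce them in Table \ref{Todd}. When $|A_u|=2$, the geometric class of $u$ contains two $G(\F_p)$-classes. We call them \emph{split} and \emph{twisted}, according to the form of $R_u$. When $A_u=1$ there is only the split class.

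Let $\mathcal S_u$ be the set of elements of order $p$ in $K$ whose reduction is $G(\F_p)$-conjugate to $u$. Proposition \ref{count} gives
\begin{equation}\label{oddformula}
O(\mathcal S_u)=\frac{p^{\,b+h-d+f/2}}{|A_u|\,v(R_u)}.
\end{equation}

By \eqref{type}, it remains to find $b$. For $p\geq7$ the centralizer of $u$ is smooth, so $d=f+a+b$ and $b=d-h$. For $p=3,5$, decompose $\gb$ into weight spaces for the center $S$ of $L$. The zero weight space $\Lie L$ is a sum of modules $\mathfrak{gl}_p$, $\mathfrak{sl}_{p-1}$ and trivial modules, and it has no block $J_{p-1}$. Every other weight space is a tensor product of exterior powers of standard representations. It is free over $\F_p[\Z/p\Z]$ if some factor $\SL_p$ acts non-trivially. Otherwise it has exactly one non-free block, which is $J_{p-1}$ or $J_1$ according as the total exterior degree is odd or even. Counting the weight spaces of odd degree gives the values of $b$ in Table \ref{Todd}.

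\subsection{The admissible class}
If $t(c)=1$, every $\mathcal S_u\subset c$ lies in $c^{\mathrm{adm}}$. Three classes remain.

\begin{lemma}\label{sign}
For $c=\mathrm{3A}$, the set $\mathcal S_u$ lies in $c^{\mathrm{adm}}$ if $u$ is twisted, and it is disjoint from $c^{\mathrm{adm}}$ if $u$ is split. For $c=\mathrm{3B}$ and $\mathrm{5A}$, the opposite holds.
\end{lemma}

\begin{proof}
Let $\varepsilon(\gamma)$ be the Weil index of the quadratic space $(\h,B)$ over $\Q_p$. It depends only on the $G(\Q_p)$-class of $\gamma$. For $\gamma\in K$, it is the normalized Gauss sum of the discriminant form of $\g^\gamma$. This form is the $\F_p$-space
\[
V_p=\gb/\ker\overline N\quad\text{with the pairing}\quad B(y,\overline Nz),
\]
so $\varepsilon(\gamma)$ depends only on $u$. By Milgram's formula \cite[Appendix 4]{MH73}, we have $\varepsilon=e^{2\pi ih/8}$ on the admissible class.

\emph{Split classes.} The companion matrices above give a lift $\gamma_0$ in the split group over $\Z$. Over $\R$, it is conjugate to a product of rotations in one or two commuting root subgroups $\SL_2(\R)$. Its centralizer has Lie algebra
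\[
\mathfrak{so}(2)\oplus\mathfrak e_{7(7)},\qquad\mathfrak{so}(2)\oplus\mathfrak{so}(6,8),\qquad\mathfrak{so}(2)^2\oplus\mathfrak{so}(6,6)
\]
for 3A, 3B and 5A respectively. There $B$ has $s=70$, $48$ and $36$ negative squares. Milgram's formula gives $\varepsilon(\gamma_0)=e^{2\pi i(h-2s)/8}$. This is the admissible value for 3B and 5A, and its negative for 3A.

\emph{Twisted classes.} We claim that twisting changes the sign of $\varepsilon$. Granting this, $\varepsilon$ separates the two classes in $c\cap G(\Q_p)$, and the lemma follows.

It suffices to find $g\in G(\overline\F_p)$ centralizing $u$ with $\det(g\mid V_p)=-1$. Indeed, twisting then multiplies the discriminant of $V_p$ by a non-square. Let $V_1$ and $V_{p-1}$ be the multiplicity spaces of $J_1$ and $J_{p-1}$ in $\gb$. All three spaces carry non-degenerate invariant pairings, and
\[
1=\det(g\mid\gb)=\det(g\mid V_1)\det(g\mid V_{p-1})^{p-1}\det(g\mid V_p)^p.
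\]
So $\det(g\mid V_p)=\det(g\mid V_1)$.

Let $L$ have type $\mathrm A_2$, $\mathrm A_2+\mathrm A_1$ or $\mathrm A_4$. Take for $g$ a representative of the element $-1$ of the Weyl group, corrected by an element of $L$ so that it fixes $u$. It acts by $-1$ on the zero weight space of $S$ in $V_1$, which has dimension $5$, $4$ or $3$. It exchanges the other weight spaces in dual pairs. As $\dim V_1=77$, $34$ or $23$, its determinant is $(-1)^{5+36}$, $(-1)^{4+15}$ or $(-1)^{3+10}$.

Let $L$ have type $2\mathrm A_2$. The roots orthogonal to $L$ form a second system $2\mathrm A_2$, and their root vectors are non-zero in $V_1$. Since $\dim V_1=14$, the space $V_1$ is the sum of the two corresponding copies of the $7$-dimensional module $\mathfrak{psl}_3$. The Weyl group induces all permutations of the four factors $\mathrm A_2$, so we can choose $g$ fixing $u$ and exchanging these copies. Every automorphism of $\SL_3$ has determinant $1$ on $\mathfrak{psl}_3$, so $\det(g\mid V_1)=(-1)^7$.
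\end{proof}

The last column of Table \ref{Todd} is $t(c)\nu(c)O(\mathcal S_u)$ for the admissible $u$, computed from \eqref{oddformula}. We have proved:

\begin{prop}\label{oddresult}
For each class $c$ in Table \ref{Todd}, $I(c)$ is the sum of its entries in the last column. Every other class of odd prime order has mass zero.
\end{prop}

\section{Involutions}\label{two}
In this section $p=2$. There are two classes of involutions $\lambda(-1)$, with $\lambda\in\Lambda\setminus2\Lambda$. The class 2A corresponds to $(\lambda,\lambda)\equiv2\bmod4$ and has centralizer $\mathrm E_7\mathrm A_1$. The class 2B corresponds to $(\lambda,\lambda)\equiv0\bmod 4$ and has centralizer $\mathrm D_8$. In both cases $t(c)=2$ and $\nu(c)=v(H)$, with $H$ split. We first compute
\[
\Sigma(c):=\nu(c)\,O(c\cap K),
\]
and then we separate the two $G(\Q_2)$-classes.

\subsection{Standard involutions}
For $0\leq k\leq4$, choose pairwise orthogonal simple roots $\alpha_1,\dots,\alpha_k$. Let $w\in K$ be the product of the standard representatives of their reflections, and let $u_k\in G(\F_2)$ be its reduction. Then $u_0=1$, and $u_1,\dots,u_4$ represent the four classes of involutions in $G(\F_2)$. The centralizer of $u_k$ has order $2^{D_k}v(R_k)$, with $D_k$ and $R_k$ as below \cite{AS76,LiS12}. Let $\Psi$ be the system of roots orthogonal to all the $\alpha_i$.
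\[
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
D_k&248&190&156&136&120\\
R_k&\mathrm E_8&\mathrm E_7&\mathrm B_6&\mathrm F_4\mathrm A_1&\mathrm C_4\\
\Psi&\mathrm E_8&\mathrm E_7&\mathrm D_6&\mathrm A_1+\mathrm D_4&4\mathrm A_1\\
f&0&58&92&110&120
\end{array}
\]
Fix $k$ and write $u=u_k$. This element acts trivially on the root spaces of $\Psi$ and exchanges the other root spaces in pairs. On $\Lambda/2\Lambda$, the image of $u-1$ is the span $E$ of the $\alpha_i$, and its kernel is $E^\perp$. So $f=k+(240-|\Psi|)/2$, as in the table, and
\begin{equation}\label{tate}
\mathcal H:=\ker(u-1\mid\gb)/\im(u-1\mid\gb)=E^\perp/E\ \oplus\ \bigoplus_{\beta\in\Psi}\gb_\beta .
\end{equation}
The lattice spanned by $\Psi$ and the $\alpha_i$ has determinant $4^k$, so it has index $2^k$ in $\Lambda$. It is therefore the whole lattice of vectors pairing evenly with every $\alpha_i$. In other words,
\begin{equation}\label{span}
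E^\perp\text{ is spanned by }E\text{ and the image of }\Psi.
\end{equation}

Suppose that $\lambda\in\Lambda$ satisfies $(\lambda,\alpha_i)=1$ for all $i$. Then $\gamma_\lambda:=w\,\lambda(-1)$ reduces to $u$, and a computation in the root subgroups $\SL_2$ shows that $\gamma_\lambda$ is conjugate to $\lambda(-1)$ over $\overline\Q_2$. In particular $\gamma_\lambda^2=1$. Fix one such vector $\lambda_0$, and put $\gamma_0=\gamma_{\lambda_0}$.

\subsection{Involutions modulo $4$}
The cosets of $K(2)$ above $u$ are those of the elements $(1+2Y)\gamma_0$ with $Y\in\gb$. If such a coset contains a solution of $\gamma^2=1$, then $(u-1)Y=0$. Conjugation by $K(1)$ translates $Y$ by $\im(u-1)$. So the cosets containing a solution form the preimage of a subset $\mathcal Z\subset\mathcal H$, with $2^f$ cosets above each point.

Let $M$ be the split adjoint group with root system $\Psi$, and let $\mathfrak m=\Lie M_{\F_2}$. Let $\mathfrak m'\subset\mathfrak m$ be spanned by the root spaces and the coroots. Each $\lambda\in\Lambda$ projects to a cocharacter of $M$, and we write $\overline\lambda\in\mathfrak m$ for its differential.

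\begin{prop}\label{toral}
There is a bijection
\[
\mathcal Z\simeq\{Z\in\overline\lambda_0+\mathfrak m'\mid Z^{[2]}=Z\}.
\]
Every such $Z$ is $M(\overline\F_2)$-conjugate to $\overline\lambda$ for some $\lambda\in\lambda_0+\Z\Psi$. The solutions of $\gamma^2=1$ in the corresponding cosets are conjugate to $\lambda(-1)$ over $\overline\Q_2$.
\end{prop}

\begin{proof}
Let $G'\subset G_{\Z_2}$ be the split semisimple subgroup scheme of rank $8$ with roots $\Psi\cup\{\pm\alpha_i\}$. Let $\gb'$ be its Lie algebra over $\F_2$, and $\pi:G'\to M$ the natural projection. We have $\gamma_0\in G'(\Z_2)$ and $\pi(w)=1$. The $u$-module $\gb/\gb'$ is free, so $\mathcal H$ can be computed in $\gb'$. Hence $d\pi$ induces a map $\mathcal H\to\mathfrak m$. By \eqref{tate} and \eqref{span}, this map is injective with image $\mathfrak m'$. We send the class of $Y$ to $Z=\overline\lambda_0+d\pi(Y)$.

Let $\gamma\in K$ lift $u$, with $\gamma^2=1$. It fixes the base point of $(G/G')(\F_2)$, and the tangent space $\gb/\gb'$ at that point has trivial $\mathrm H^1$ for $\Z/2\Z$. So this fixed point lifts successively modulo all powers of $2$. This means that $\gamma$ is $K(1)$-conjugate into $G'(\Z_2)$. After this conjugation, $\pi(\gamma)\equiv1+2Z\bmod4$ in a faithful representation of $M$. The relation $\pi(\gamma)^2=1$ then gives $Z^{[2]}=Z$.

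Conversely, let $Z\in\overline\lambda_0+\mathfrak m'$ satisfy $Z^{[2]}=Z$. It is semisimple, so it is conjugate over $\overline\F_2$ to an element of the Lie algebra of the split torus. That element is $\F_2$-rational, because it is fixed by the $[2]$-map. Since $M$ acts trivially on $\mathfrak m/\mathfrak m'$, we get $Z=\mathrm{Ad}(g)\overline\lambda$ with $\lambda\in\lambda_0+\Z\Psi$.

Lift $g$ to an integral point, over a finite unramified extension, of the simply connected cover of $M$. Its image $\widetilde g$ in $G'$ commutes with $w$. So $\widetilde g\gamma_\lambda\widetilde g^{-1}$ has square $1$, reduces to $u$, and has invariant $Z$. The map $\mathcal H\to\mathfrak m$ remains injective after extension of scalars. Hence, over this extension, each coset with invariant $Z$ contains a conjugate of $\gamma_\lambda$. By Lemma \ref{root}(2), each such coset defined over $\Z_2$ contains a solution over $\Z_2$. All solutions in it have the type of $\gamma_\lambda$, and the type determines $h$ and hence the class.
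\end{proof}

\subsection{The local integrals}
Let $P$ be the weight lattice of $\Psi$, and $\lambda'\in P$ the projection of $\lambda$. Then $(\lambda,\lambda)=k/2+(\lambda',\lambda')$. The geometric classes of the elements $Z$ correspond to the orbits of the Weyl group of $\Psi$ on the image of $\lambda_0'+\Z\Psi$ in $P/2P$.

Let $C$ be the reduced centralizer of $\overline\lambda$ in $M$. Its roots are the $\beta\in\Psi$ with $(\beta,\lambda)$ even. Its component group is the stabilizer of $\overline\lambda$ in the Weyl group, modulo the reflections in these roots. For $k=0$ there is one non-zero orbit for each class $c$, with $C=H$. For $k\geq1$ the orbits are as follows, where $\beta$ denotes a root of a factor $\mathrm A_1$ and $\mathrm T_1$ is a torus of rank one.
\[
\begin{array}{c|c|c|c|c}
k&\lambda'&\text{orbit size}&C&c\\\hline
1&\text{norm }3/2&28&(\mathrm E_6\mathrm T_1).2&\mathrm{2A}\\
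1&\text{norm }7/2&36&\mathrm A_7.2&\mathrm{2B}\\
2&(1,0,0,0,0,0)&6&(\mathrm D_5\mathrm T_1).2&\mathrm{2A}\\
2&(1,1,1,0,0,0)&10&(\mathrm A_3\mathrm A_3).2^2&\mathrm{2B}\\
3&(\beta/2,\,0)&1&\mathrm T_1.2\times\mathrm D_4&\mathrm{2A}\\
3&(\beta/2,\text{ a root})&3&\mathrm T_1.2\times(\mathrm A_1^4).2^2&\mathrm{2B}\\
4&\beta/2\text{ in each factor}&1&(\mathrm T_1.2)^4&\mathrm{2B}
\end{array}
\]
Each component group of order $2$ is generated by $-1$. The four $\F_2$-forms of $\mathrm A_3\mathrm A_3$ that arise are $\mathrm A_3(2)^2$, ${}^2\mathrm A_3(2)^2$, and $\mathrm A_3(4)$ twice. Those of $\mathrm A_1^4$ are $\mathrm A_1(2)^4$, and $\mathrm A_1(4)^2$ three times.

By Lang's theorem, the class of $\overline\lambda$ has
\[
2^{\dim M-\dim C}\,v(M)\,\langle1/v(C^\circ)\rangle
\]
points over $\F_2$, where $\langle\ \rangle$ is the average over the forms indexed by the component group. We apply Proposition \ref{count} with $2^f$ cosets for each point, and use $f+b=248-h$. The elements whose reduction is conjugate to $u_k$ thus contribute
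\[
\Sigma_k(c)=2^{\,h+f/2+\dim M-\dim C-D_k}\ \frac{v(H)\,v(M)}{v(R_k)}\,\Big\langle\frac1{v(C^\circ)}\Big\rangle
\]
to $\Sigma(c)$. The exponent of $2$ is $0,29,46,57,68$ for $k=0,1,2,3,4$. Write $q=2$ and $\Pi=(q^8-1)(q^{10}-1)(q^{12}-1)(q^{14}-1)$. The order formulas for finite reductive groups give:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
k&\Sigma_k(\mathrm{2A})&\Sigma_k(\mathrm{2B})\\\hline
0&1&1\\
1&q(q^{14}-1)(q^{14}+q^8+q^4+1)&q^3(q^6+1)(q^8-1)(q^{12}+q^4+q^2+1)\\
2&q^6(q^8+q^4+1)(q^{14}-1)(q^{18}-1)&\dfrac{q^8(q^8-q^6+q^4+1)\,\Pi}{(q^2-1)(q^{12}-1)}\\
3&q^{15}(q^{10}-1)(q^{14}-1)(q^{18}-1)&q^{15}\,\Pi/(q^2-1)\\
4&0&q^{24}\,\Pi
\end{array}
\]
Then $\Sigma(c)=\sum_k\Sigma_k(c)$.

\subsection{The admissible class}

\begin{prop}\label{tworesult}
We have $I(\mathrm{2A})=\Sigma(\mathrm{2A})-2^{56}$ and $I(\mathrm{2B})=\Sigma(\mathrm{2B})+2^{64}$.
\end{prop}

\begin{proof}
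Let $c_+$ be the $G(\Q_2)$-class of $z=\lambda(-1)$, which has split centralizer $H$. Let $c_-$ be the other class. Its centralizer is not split, since $Y_c$ injects into the fundamental group of the adjoint group of $H$. Both centralizers have Kottwitz sign $+1$, because $2\rho_H$ pairs evenly with $\Lambda$. Put $\Sigma_\pm=\nu(c)O(c_\pm\cap K)$.

The split group $H$ is an endoscopic group of $G$ over $\Q_2$, attached to the non-trivial character of $Y_c=\Z/2\Z$. The fundamental lemma states that the unit elements of the two spherical Hecke algebras have matching orbital integrals. It is proved in \cite{Ngo10,Wal06} for large residue characteristic, and it follows in general by \cite{Hal95}. By \cite[Lemma 2.4.A]{LS90} (see also \cite[\S3]{Kot88}), the matching extends, with Kottwitz signs, to $(G,H)$-regular elements such as the central element $z\in H$.

The stable orbital integral on $H$ at $z$ is $1$. The element $z$ lies in the split torus, so the transfer factor on $c_+$ is
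\[
|\det(1-z\mid\g_{\Q_2}/\h)|_2^{1/2}=2^{-(248-h)/2},
\]
and on $c_-$ it has the opposite sign. Hence $\Sigma_+-\Sigma_-=2^{(248-h)/2}$, that is,
\[
2\Sigma_\pm=\Sigma(c)\pm2^{(248-h)/2}.
\]

Now let $\gamma\in G(\Q)$ be as in the definition of the admissible class. Then $H_\gamma$ is an inner form of $H$ that is split at all odd primes and compact at infinity. By reciprocity, its Tits algebras have the same invariants at $2$ and at $\infty$. All representations of the compact group $\mathrm{Spin}(16)$ are real, whereas $\mathrm{SU}(2)$ has a quaternionic representation. So $c^{\mathrm{adm}}=c_+$ for 2B and $c^{\mathrm{adm}}=c_-$ for 2A.
\end{proof}

\section{Models without automorphisms}\label{end}
In this section we assemble the masses and deduce Theorem \ref{A}.

\subsection{The masses}

\begin{thm}\label{masses}
The classes of prime order with non-zero mass are the $15$ classes in Table \ref{Tclass}. For each of them $m(c)=\mathcal L(c)I(c)$, where $\mathcal L(c)$ is the rational number determined by Tables \ref{Tclass} and \ref{TL}, and $I(c)$ is the integer in Table \ref{Tmass}.
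\end{thm}

\begin{proof}
Combine Propositions \ref{globalprop}, \ref{oddresult} and \ref{tworesult} with Lemma \ref{galois}. The values in Table \ref{TL} come from the formula $L(1-d,\chi)=-B_{d,\chi}/d$, where $B_{d,\chi}$ is a generalized Bernoulli number.
\end{proof}

\begin{rmk}
There is an independent check for $p\geq7$. By a theorem of Frobenius, the number of $p$-elements in a finite group is divisible by the order of a Sylow $p$-subgroup. For $p\ge7$, the group $G(\Q)$ has no element of order $p^2$. So $m(1)$ plus the masses of the classes of order $p$ must be $p$-integral. The denominator of $m(1)$ is divisible by $7^4\cdot11^2\cdot13^2\cdot19\cdot31$, and our values satisfy all five resulting congruences.
\end{rmk}

\subsection{Counting the models}

\begin{thm}\label{main}
At least $11694$ elements $x\in X$ satisfy $\Gamma_x=1$, and $|X|\geq16334$.
\end{thm}

\begin{proof}
Let $c$ run over the classes of prime order, and let $p_c$ be the order of $c$. A non-trivial finite group has a subgroup of prime order. So $\sum_c|\Gamma_x\cap c|/(p_c-1)\geq1$ whenever $\Gamma_x\neq1$. By Table \ref{Tmass},
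\[
\sum_{\Gamma_x\ne1}\frac1{|\Gamma_x|}\leq\sum_c\frac{m(c)}{p_c-1}<2090.1+148.2+2.7=2241.
\]
The three terms bound the contributions of $p=2$, $p=3$ and $p\geq5$. By \eqref{mass}, the number of $x$ with $\Gamma_x=1$ exceeds $11693$. Moreover,
\[
|X|=\sum_{x\in X}\frac{|\Gamma_x|}{|\Gamma_x|}\geq m(1)+\sum_cm(c)>13934.48+2398.66>16333.\qedhere
\]
\end{proof}

\begin{rmk}
The answer to Question \ref{q1} does not depend on the fundamental lemma. The trivial inequality $I(c)\leq2\Sigma(c)$ gives $m(\mathrm{2A})+m(\mathrm{2B})<6720$. This already yields more than $7000$ models without automorphisms.
\end{rmk}

\begin{prop}\label{p31}
There is exactly one $x\in X$ such that $31$ divides $|\Gamma_x|$.
\end{prop}

\begin{proof}
The mass $m(\mathrm{31A})=1/31$ is the sum of $1/|\mathrm C_{\Gamma_x}(\gamma)|$, over all $x$ and all $\Gamma_x$-classes of elements $\gamma$ of order $31$. Here $H_\gamma$ is a torus split by $\Q(\zeta_{31})$, and a generator of $\Delta$ acts on its cocharacters with characteristic polynomial $\phi_{30}$. So the torsion subgroup of $H_\gamma(\Q)$ is $(\Lambda\otimes\langle-\zeta_{31}\rangle)^\Delta$. It has order $31$, because $\phi_{30}(1)=1$ and $\phi_{30}$ has simple roots modulo $31$. Every term of the sum therefore equals $1/31$, and there is only one term.
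\end{proof}

\appendix
\section{Tables}\label{tables}
The symbol $d_n$ means that the degree $d$ occurs once with each Dirichlet character modulo $p$ of order $n$. A degree without subscript carries the trivial character. We write $\mathrm T_r$ for a torus of rank $r$.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|l|}\hline
$c$&$H$&$h$&$t(c)$&degrees and characters\\\hline
2A&$\mathrm E_7\mathrm A_1$&136&2&$2,2,6,8,10,12,14,18$\\
2B&$\mathrm D_8$&120&2&$2,4,6,8,8,10,12,14$\\
3A&$\mathrm E_7\mathrm T_1$&134&2&$2,6,8,10,12,14,18,1_2$\\
3B&$\mathrm D_7\mathrm T_1$&92&2&$2,4,6,8,10,12,7_2,1_2$\\
3C&$\mathrm E_6\mathrm A_2$&86&1&$2,2,6,8,12,3_2,5_2,9_2$\\
3D&$\mathrm A_8$&80&1&$2,4,6,8,3_2,5_2,7_2,9_2$\\
5A&$\mathrm D_6\mathrm T_2$&68&2&$2,4,6,8,10,6_2,1_4$\\
5B&$\mathrm A_4\mathrm A_4$&48&1&$2,4,2_2,4_2,3_4,5_4$\\
7A&$\mathrm E_6\mathrm T_2$&80&1&$2,6,8,12,5_2,9_2,1_6$\\
7B&$\mathrm D_4\mathrm A_2\mathrm T_2$&38&1&$2,2,6,3_2,4_3,1_6$\\
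11A&$\mathrm A_4\mathrm T_4$&28&1&$2,4,3_2,5_2,1_{10}$\\
13A&$\mathrm D_4\mathrm T_4$&32&1&$2,6,4_3,1_{12}$\\
13B&$\mathrm A_2\mathrm A_2\mathrm T_4$&20&1&$2,2_2,3_4,1_{12}$\\
19A&$\mathrm A_2\mathrm T_6$&14&1&$2,3_2,1_{18}$\\
31A&$\mathrm T_8$&8&1&$1_{30}$\\\hline
\end{tabular}
\caption{The classes of prime order and their centralizers}\label{Tclass}
\end{table}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$c$&$L$&$d$&$R_u.A_u$&$b$&$f$&contribution to $I(c)$\\\hline
3A&$\mathrm A_1$&190&$\mathrm E_7$&56&1&$0$\\
&$\mathrm A_2$&134&$\mathrm E_6.2$&0&57&$(3^5-1)(3^9-1)(3^{14}-1)$\\\hline
3B&$2\mathrm A_1$&156&$\mathrm B_6$&64&14&$2$\\
&$\mathrm A_2+\mathrm A_1$&112&$\mathrm A_5.2$&20&58&$(3^3+1)(3^5+1)(3^6+1)(3^8-1)$\\
&$2\mathrm A_2$&92&$(\mathrm G_2\mathrm G_2).2$&0&78&$3^6(3^2+1)(3^6+1)(3^8-1)(3^{10}-1)$\\\hline
3C&$3\mathrm A_1$&136&$\mathrm F_4\mathrm A_1$&50&31&$1$\\
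&$\mathrm A_2+2\mathrm A_1$&102&$\mathrm B_3\mathrm A_1$&16&65&$3(3^4+1)(3^{12}-1)$\\
&$2\mathrm A_2+\mathrm A_1$&86&$\mathrm G_2\mathrm A_1$&2&79&$3^6(3^8-1)(3^{12}-1)$\\\hline
3D&$4\mathrm A_1$&120&$\mathrm C_4$&40&44&$1$\\
&$\mathrm A_2+3\mathrm A_1$&94&$\mathrm G_2\mathrm A_1$&14&70&$3^3(3^2+1)(3^8-1)$\\
&$2\mathrm A_2+2\mathrm A_1$&80&$\mathrm B_2$&4&80&$3^8(3^6-1)(3^8-1)$\\\hline
5A&$\mathrm A_3$&100&$\mathrm B_5$&32&13&$2$\\
&$\mathrm A_4$&68&$\mathrm A_4.2$&0&45&$(5^3+1)(5^5+1)(5^8-1)$\\\hline
5B&$2\mathrm A_3$&60&$\mathrm B_2$&12&38&$1$\\
&$\mathrm A_4+\mathrm A_3$&48&$\mathrm A_1$&2&48&$5^3(5^4-1)$\\\hline
7A&$\mathrm D_4$&80&$\mathrm F_4$&0&28&$1$\\\hline
7B&$\mathrm A_5$&52&$\mathrm G_2\mathrm A_1$&14&21&$1$\\
&$\mathrm A_6$&38&$\mathrm A_1\mathrm A_1$&0&35&$7(7^6-1)$\\\hline
11A&$\mathrm D_6$&32&$\mathrm B_2$&4&18&$1$\\\hline
13A&$\mathrm E_6$&32&$\mathrm G_2$&0&18&$1$\\\hline
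13B&$\mathrm D_7$&22&$\mathrm A_1$&2&17&$1$\\\hline
19A&$\mathrm E_7$&16&$\mathrm A_1$&2&11&$1$\\\hline
31A&$\mathrm E_8$&8&$1$&0&8&$1$\\\hline
\end{tabular}
\caption{Reductions modulo $p$ of the elements of odd prime order $p$}\label{Todd}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}\hline
$p$&symbols&values\\\hline
any&$2,4,6,8,10,12,14,18$&$\frac1{12},\frac1{120},\frac1{252},\frac1{240},\frac1{132},\frac{691}{32760},\frac1{12},\frac{43867}{14364}$\\
3&$1_2,3_2,5_2,7_2,9_2$&$\frac13,\frac29,\frac23,\frac{14}3,\frac{1618}{27}$\\
5&$2_2,4_2,6_2,1_4,3_4,5_4$&$\frac25,2,\frac{134}5,\frac25,\frac45,\frac{1172}{25}$\\
7&$3_2,5_2,9_2,4_3,1_6$&$\frac{16}7,32,\frac{565184}7,\frac{316}7,\frac47$\\
11&$3_2,5_2,1_{10}$&$6,\frac{2550}{11},\frac{16}{11}$\\
13&$2_2,4_3,3_4,1_{12}$&$2,\frac{44908}{13},\frac{1332}{13},\frac{16}{13}$\\
19&$3_2,1_{18}$&$22,\frac{64}{19}$\\
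31&$1_{30}$&$\frac{256}{31}$\\\hline
\end{tabular}
\caption{The products $\prod_\chi|L(1-d,\chi)|$ attached to the symbols of Table \ref{Tclass}}\label{TL}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|r|r|}\hline
$c$&$\mathcal L(c)$&$I(c)$&$m(c)$\\\hline
2A&$1.8240103\cdot10^{-14}$&71982557209018911&1312.969\\
2B&$2.4885908\cdot10^{-18}$&312256229054304281177&777.078\\
3A&$7.296041\cdot10^{-14}$&22781487034592&1.662\\
3B&$1.114889\cdot10^{-14}$&2061419181977602&22.983\\
3C&$8.399064\cdot10^{-11}$&2541604359841&213.471\\
3D&$1.858247\cdot10^{-9}$&31335007681&58.228\\
5A&$67/18393661440000$&153857418626&0.560\\
5B&$293/3600000$&78001&6.348\\
7A&$6102221/36406843200$&1&0.0002\\
7B&$79/12446784$&823537&5.227\\
11A&$85/15488$&1&0.0055\\
13A&$11227/2044224$&1&0.0055\\
13B&$111/1352$&1&0.082\\
19A&$11/456$&1&0.024\\
31A&$1/31$&1&0.032\\\hline
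\end{tabular}
\caption{The masses $m(c)=\mathcal L(c)I(c)$; decimal entries are rounded}\label{Tmass}
\end{table}

\end{document}
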